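# Nonlinearity and Fourier decay without additive combinatorics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leclerc's thesis proves power Fourier decay for equilibrium states in three nonlinear settings: basic sets with one-dimensional unstable direction, hyperbolic Julia sets, and perturbations of the doubling map. We give a single short proof of these theorems, for the same potentials and phases. It needs no sum-product or inverse theorem, no Dolgopyat estimate and no large deviations. The cancellations come from an elementary inequality for sums of independent martingales.

## 1. Introduction

### 1.1. Setting and main results

Let $f$ be an Axiom A diffeomorphism and $\Omega$ a basic set with $\dim E^u=1$. Set $\tau_f=\ln|\partial_uf|$. For nearby $p,q\in\Omega$, write $[p,q]=W^s_{loc}(p)\cap W^u_{loc}(q)$ and
$$\Delta(p,q)=\sum_{j\in\mathbb Z}\big(\tau_f(f^jp)-\tau_f(f^j[p,q])-\tau_f(f^j[q,p])+\tau_f(f^jq)\big).$$
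A measure $\mu$ satisfies the *quantitative nonlinearity condition* of [Le24] if, for some $\epsilon_0,\gamma,C>0$ and all $t>0$,
$$\mu^{\otimes2}\{(p,q):\ \mathrm{dist}(p,q)\le\epsilon_0,\ |\Delta(p,q)|\le t\}\le Ct^\gamma.\tag{QNL}$$

We prove the main theorems of Chapters 4, 3 and 2 of [Le24]. Throughout, $\alpha\in(0,1)$.

**Theorem 1.1** ([Le24], Theorem 4.1.5). *Let $f$ be $C^{2+\alpha}$ and $\Omega$ be as above. Let $\mu$ be the equilibrium state of a Hölder potential, and assume (QNL). There exist $\rho_1,\rho_2,C>0$ such that*
$$\Big|\int e^{i\xi\psi}\chi\,d\mu\Big|\le C\|\chi\|_{C^\alpha}\,\xi^{-\rho_2}$$
*for all $\xi\ge1$, all $\chi\in C^\alpha(\Omega,\mathbb C)$ and all real phases $\psi$ with $\|\psi\|_{C^{1+\alpha}}+(\inf_{\operatorname{supp}\chi}|\partial_u\psi|)^{-1}\le\xi^{\rho_1}$.*

**Theorem 1.2** ([Le24], Theorem 3.1.2). *Let $f$ be a hyperbolic rational map of degree at least $2$ whose Julia set $J\subset\mathbb C$ lies in no circle of the sphere. Let $\mu$ be the equilibrium state of a Hölder potential. There exist $\rho_1,\rho_2>0$ with the following property. Given an open set $O$ and a $C^1$ function $\chi$ supported in $O$, there is $C$ such that*
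$$\Big|\int e^{i\xi\psi}\chi\,d\mu\Big|\le C\xi^{-\rho_2}$$
*for all $\xi\ge1$ and all $\psi:O\to\mathbb R$ with $\|\psi\|_{C^2}+(\inf_O|\nabla\psi|)^{-1}\le\xi^{\rho_1}$.*

**Theorem 1.3** ([Le24], Theorem 2.1.4). *Let $f$ be a $C^{2+\alpha}$ circle map of degree $2$ with $f'>1$. Let $h:[0,1]\to\mathbb R$ lift the increasing conjugacy from the doubling map to $f$. Then $|\int_0^1e^{i\xi h(t)}dt|\le C|\xi|^{-\rho}$ for some $C,\rho>0$ and all $\xi\ne0$.*

We do not revisit the further results of the thesis, such as Theorems 2.1.9, 4.1.8 and 5.1.4 or the geodesic flows of Chapter 6.

### 1.2. Earlier work

The proofs in [Le24] follow Bourgain–Dyatlov [BD17] and Sahlsten–Stevens [SS20]. They rest on the discretized sum-product theorem and, for Theorems 1.1 and 1.2, on large deviations. Theorem 1.2 also needs a Dolgopyat estimate adapted from [OW17]. Algom, Rodriguez Hertz and Wang [ARW23, ARW24] treat self-conformal measures through spectral gaps. Lequen and Sahlsten [LS26] have an elementary proof for Patterson–Sullivan measures of Schottky groups of dimension greater than $1/2$.

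The closest work is that of Baker, Khalil and Sahlsten [BKS24], whose scheme has a precursor in [Ka84] and is the one we follow. One bounds the integral by an average of Fourier transforms, shows that these are small off a sparse set of frequencies (*flattening*), and checks that the average rarely meets that set. For Gibbs measures, they obtain the last step from a spectral gap. They quote flattening from Khalil [Kh23], who, like Rossi and Shmerkin [RS20] on the line, derives it from inverse theorems of additive combinatorics.

We remove both inputs. Flattening gets a direct one-page proof, which is our main contribution. It combines Hochman's idea of looking at repeated self-convolutions through the central limit theorem at each scale [Ho14] with a drift function in the style of [EM04]. The spectral gap is replaced by one Cauchy–Schwarz inequality, borrowed from [Le24, Lemma 4.6.5], where it is attributed to Tsujii.

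The paper is organized as follows.

- Section 2 sets up a symbolic model and states the general Theorem 2.4.
- Section 3 reduces the oscillatory integral to an average over frequencies.
- Section 4 proves flattening.
- Section 5 proves the non-concentration estimates and completes the proof of Theorem 2.4.
- Section 6 deduces Theorems 1.1–1.3.

Besides textbook material, we quote two geometric facts, both in Section 6: the regularity of codimension one holonomies, and a theorem on Julia sets contained in curves.

## 2. Preliminary facts

**Notations.** We write $u\lesssim v$ for $u\le Cv$, and $u\simeq v$ for $u\lesssim v\lesssim u$. The symbol $e^{O(t)}$ stands for $e^z$ with $z\in\mathbb C$ and $|z|\lesssim t$.

Let $(\Sigma,\sigma)$ be an irreducible one-sided subshift of finite type. Set $d(x,y)=\theta^m$, where $m$ is the length of the longest common prefix. We take $\theta<1$ so close to $1$ that all the Hölder functions we meet are Lipschitz. The norm $\|\cdot\|_{Lip}$ includes the supremum norm. The cylinder of a nonempty word $\mathbf b$ is $[\mathbf b]$, and sums over words only involve admissible concatenations.

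Let $\nu$ be the equilibrium state of a Hölder potential. It has full support. By the Ruelle–Perron–Frobenius theorem [Bo75, PP90], there is a Lipschitz $\varphi$ such that the weights $w_{\mathbf b}(x)=\exp\sum_{j<|\mathbf b|}\varphi(\sigma^j\mathbf bx)$ satisfy
$$\sum_{|\mathbf b|=n}w_{\mathbf b}(x)=1,\qquad\int G\,d\nu=\int\sum_{|\mathbf b|=n}w_{\mathbf b}(x)G(\mathbf bx)\,d\nu(x).\tag{2.1}$$

**Definition 2.1.** Let $\mathbb K=\mathbb R$ or $\mathbb C$. A *conformal system* consists of $(\Sigma,\nu)$ and Lipschitz maps $\pi:\Sigma\to\mathbb K$ and $F':\Sigma\to\mathbb K\setminus\{0\}$. We require that $\pi$ be nonconstant on $[s]$ for each letter $s$, and that
$$\pi(\sigma x)-\pi(\sigma y)=F'(x)(\pi x-\pi y)\,e^{O(d(x,y))}\tag{2.2}$$
whenever $x$ and $y$ share their first two letters.

Put $g'_{\mathbf b}(x)=\prod_{j<|\mathbf b|}F'(\sigma^j\mathbf bx)^{-1}$. The *size* of a cylinder $Q$ is $|Q|=\operatorname{diam}\pi(Q)$. Fix $\lambda\in(0,\theta]$ with $|F'|\le1/\lambda$, and define $\beta\in(0,1]$ by $\lambda^\beta=\theta$.

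**Lemma 2.2.** *Let $x,y\in[s]$, and let $\mathbf b$ be a word of length $n$ that can precede $s$. Then*
$$\pi(\mathbf by)-\pi(\mathbf bx)=g'_{\mathbf b}(x)(\pi y-\pi x)e^{O(d(x,y))},$$
$$g'_{\mathbf b}(y)=g'_{\mathbf b}(x)e^{O(d(x,y))},\qquad w_{\mathbf b}(y)=w_{\mathbf b}(x)e^{O(d(x,y))},$$
$$\lambda^n\le|g'_{\mathbf b}(x)|\simeq|[\mathbf bs]|\lesssim\theta^n,\qquad w_{\mathbf b}(x)\simeq\nu[\mathbf bs].$$
*Moreover, if $0<r\le|Q|$, the maximal subcylinders of $Q$ of size at most $r$ partition $Q$. They have size $\simeq r$ and $d$-diameter $\lesssim r^\beta$.*

*Proof.* For the first three formulas, multiply the one-letter estimates: the errors $O(\theta^jd(x,y))$ are summable. The next line follows from them and from (2.1). In particular, the size of a cylinder is comparable to that of its parent, so the maximal subcylinders have size $\simeq r$. If one has length $m$, then $\lambda^m\lesssim r$, that is, $\theta^m\lesssim r^\beta$. ∎

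We need two hypotheses. The first is *non-flatness*.

**(NF)** *For all cylinders $Q$ and all unit $e\in\mathbb K$, the variance of $\operatorname{Re}(e\pi)$ under $\nu(\cdot\,|Q)$ is $\gtrsim|Q|^2$.*

When $\mathbb K=\mathbb R$ this is automatic. Indeed $\operatorname{Var}Y=\frac12\mathbb E|Y-Y'|^2$ for an independent copy $Y'$, so Lemma 2.2 gives $\operatorname{Var}(\pi\,|\,[\mathbf bs])\simeq|[\mathbf bs]|^2\operatorname{Var}(\pi\,|\,[s])$.

The second is *nonlinearity*. If $u_n=v_n$, write $u=\mathbf bx$ and $v=\mathbf cy$ with $|\mathbf b|=|\mathbf c|=n$, so that $x_0=y_0$, and set
$$R_n(u,v)=\frac{g'_{\mathbf b}(x)\,g'_{\mathbf c}(y)}{g'_{\mathbf b}(y)\,g'_{\mathbf c}(x)}.$$

**(NL)** *For each $\kappa\in(0,1)$, the quantity $\nu^{\otimes2}\{(u,v):u_n=v_n,\ |R_n(u,v)-1|\le\kappa^n\}$ decays exponentially in $n$.*

**Definition 2.3.** Let $\chi:\Sigma\to\mathbb C$ be Lipschitz. A function $\psi:\Sigma\to\mathbb R$ is an *$A$-phase for $\chi$* if there is $\psi':\Sigma\to\mathbb K$ with $\|\psi'\|_{Lip}\le A$, with $|\psi'|\ge1/A$ wherever $\chi\neq0$, and with
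$$\big|\psi(y)-\psi(x)-\operatorname{Re}\big(\psi'(x)(\pi y-\pi x)\big)\big|\le A\,d(x,y)\,|\pi y-\pi x|\qquad(x_0=y_0).$$

**Theorem 2.4.** *For a conformal system satisfying (NF) and (NL), there is $\rho>0$ such that*
$$\Big|\int e^{i\xi\psi}\chi\,d\nu\Big|\lesssim\|\chi\|_{Lip}\,\xi^{-\rho}$$
*whenever $\xi\ge1$ and $\psi$ is a $\xi^{\beta^2/50}$-phase for $\chi$.*

## 3. Reduction to an average over frequencies

We may assume that $\|\chi\|_{Lip}=1$ and that $\xi$ is large. Let $n$ be the largest integer such that
$$T:=\lambda^{-3n}\le\xi^{\beta/4},\qquad\text{and set}\quad r:=T/\xi\le\xi^{-3/4}.$$
Since $\theta^{-n/4}\simeq\xi^{\beta^2/48}$, we have $A:=\xi^{\beta^2/50}\le\theta^{-n/4}$.

Let $Q(x)$ be the maximal cylinder of size at most $r$ containing $x$. Let $\mathcal B$ be the set of words $\mathbf b$ of length $n$ such that $\chi\not\equiv0$ on $[\mathbf b]$. Define
$$\eta_{\mathbf b}(x)=\xi\,|Q(x)|\,\psi'(\mathbf bx)\,g'_{\mathbf b}(x),\qquad\widehat Q(\eta)=\frac1{\nu(Q)}\int_Qe^{i\operatorname{Re}(\eta\,\pi y)/|Q|}\,d\nu(y).$$

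For $\mathbf b\in\mathcal B$, the function $\psi'$ varies by at most $\theta^{3n/4}$ on $[\mathbf b]$, and hence $|\psi'|\ge\theta^{n/4}/2$ there. As $\xi|Q(x)|\simeq\lambda^{-3n}$, Lemma 2.2 gives
$$\frac{\psi'(\mathbf bx)}{\psi'(\mathbf by)}=1+O(\theta^{n/2}),\qquad\theta^{-n}\le|\eta_{\mathbf b}(x)|\le T.\tag{3.1}$$

**Proposition 3.1.** *We have*
$$\Big|\int e^{i\xi\psi}\chi\,d\nu\Big|\le\int\sum_{\mathbf b\in\mathcal B}w_{\mathbf b}(x)\,\big|\widehat{Q(x)}\big(\eta_{\mathbf b}(x)\big)\big|\,d\nu(x)+O(\xi^{-\beta/2}).$$

*Proof.* Let $y\in Q(x)$, so that $d(x,y)\lesssim r^\beta$. By Definition 2.3 and Lemma 2.2,
$$\xi\big(\psi(\mathbf by)-\psi(\mathbf bx)\big)=\frac{\operatorname{Re}\big(\eta_{\mathbf b}(x)(\pi y-\pi x)\big)}{|Q(x)|}+O(\xi A\theta^nr^{1+\beta}).$$
The error is $\lesssim Tr^\beta\le\xi^{-\beta/2}$. Also $w_{\mathbf b}(y)\chi(\mathbf by)=w_{\mathbf b}(x)\big(\chi(\mathbf bx)+O(r^\beta)\big)$. Therefore
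$$\Big|\frac1{\nu(Q(x))}\int_{Q(x)}w_{\mathbf b}(y)\chi(\mathbf by)e^{i\xi\psi(\mathbf by)}d\nu(y)\Big|\le w_{\mathbf b}(x)\Big(\big|\widehat{Q(x)}(\eta_{\mathbf b}(x))\big|+O(\xi^{-\beta/2})\Big).$$
Sum over $\mathbf b\in\mathcal B$, integrate in $x$, and use (2.1). ∎

## 4. The flattening phenomenon

This section involves no dynamics. For a random vector $W$ in $\mathbb R^d$, write $\widehat W(\eta)=\mathbb Ee^{i\eta\cdot W}$. We use two classical inequalities, the first being Esseen's:
$$\mathbb P(|W-z|\le1/T)\lesssim T^{-d}\int_{|\eta|\le T}|\widehat W|,\tag{4.1}$$
$$\int_{|\eta|\le T}\widehat W\lesssim T^d\,\mathbb P(|W|\le1/T)\qquad\text{if }\widehat W\ge0.\tag{4.2}$$
Both follow from Fubini's theorem, using a Schwartz function $\phi\ge\mathbb 1_{B(0,1)}$ with $\widehat\phi$ supported in $B(0,1)$.

**Definition 4.1.** A random vector $X$ in $\mathbb R^d$ is *$c$-spread* if the probability space carries finite partitions $(\mathcal Q_t)_{0<t\le1}$, with $\mathcal Q_1$ trivial and $\mathcal Q_t$ getting finer as $t$ decreases, such that
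$$\operatorname{diam}X(Q)\le t,\qquad\operatorname{Var}(e\cdot X\,|\,Q)\ge ct^2\qquad(Q\in\mathcal Q_t,\ |e|=1).$$

Under (NF), Lemma 2.2 shows that $\pi/|Q|$ is $c$-spread on $(Q,\nu(\cdot\,|Q))$, with $c>0$ independent of the cylinder $Q$.

**Proposition 4.2.** *Given $d$, $c>0$ and $\varepsilon\in(0,1)$, there exist $k$ and $C$ with the following property. If $X_1,\dots,X_{2k}$ are independent copies of a $c$-spread vector, then $S=X_1-X_2+\dots-X_{2k}$ satisfies*
$$\mathbb P(|S|\le t)\le Ct^{d-\varepsilon}\qquad(t>0).$$

*Proof.* Let $L\ge2$ be an integer with $L^2\ge2/c$, to be fixed later, and put $k=L^2$. Until then, *no implied constant depends on $L$*.

Let $\mathcal F_j$ record, for each of the $2k$ copies, its atom of $\mathcal Q_{L^{-j}}$. Set $Z_j=L^{j-1}\mathbb E[S|\mathcal F_j]$. Then $Z_0=0$ and
$$Z_{j+1}=L(Z_j+D),\qquad D=\sum_{i=1}^{2L^2}Y_i,\qquad Y_i=\pm L^{j-1}\big(\mathbb E[X_i|\mathcal F_{j+1}]-\mathbb E[X_i|\mathcal F_j]\big).$$

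In Steps 1–3 we condition on $\mathcal F_j$. The $Y_i$ are then independent and centered, and each has range of diameter at most $1/L$. By the law of total variance, for $|e|=1$,
$$\operatorname{Var}(e\cdot Y_i)\ge L^{2j-2}\big(cL^{-2j}-L^{-2j-2}\big)\ge\frac c{2L^2}.$$

*Step 1: $D$ has size about one.* Hoeffding's lemma gives $\mathbb Ee^{t\,e\cdot Y_i}\le e^{t^2/(8L^2)}$, so $\mathbb Ee^{t\,e\cdot D}\le e^{t^2/4}$. Applying this to the coordinates, we get $\mathbb Ee^{q|D|}\lesssim_q1$ for every $q>0$.

*Step 2: $D$ is spread out down to scale $1/L$.* Let $|\eta|\le L$, and let $Y_i'$ be an independent copy of $Y_i$. Since $\cos t\le1-t^2/3$ on $[-1,1]$,
$$|\widehat{Y_i}(\eta)|^2=\mathbb E\cos\big(\eta\cdot(Y_i-Y_i')\big)\le1-\tfrac23\operatorname{Var}(\eta\cdot Y_i)\le1-\frac{c|\eta|^2}{3L^2}.$$
Hence $|\widehat D(\eta)|\le e^{-c|\eta|^2/3}$ for $|\eta|\le L$. By (4.1), $D$ lies in any given ball of radius $1/L$ with probability $\lesssim L^{-d}$. So $Z_{j+1}$ lies in any given unit ball with probability $\lesssim L^{-d}$. Summing over a grid of such balls gives
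$$\mathbb Ee^{-|Z_{j+1}|/2}\lesssim L^{-d}.$$

*Step 3: the drift inequality.* We have $|Z_j|\le|Z_{j+1}|/2+|D|$, and so
$$e^{-|Z_{j+1}|}\le e^{-|Z_j|}\;e^{|D|}\;e^{-|Z_{j+1}|/2}.$$
Hölder's inequality with $q=2d/\varepsilon$ yields
$$\mathbb Ee^{-|Z_{j+1}|}\le e^{-|Z_j|}\big(\mathbb Ee^{q|D|}\big)^{1/q}\big(\mathbb Ee^{-|Z_{j+1}|/2}\big)^{1-1/q}\le C_0L^{-d+\varepsilon/2}\,e^{-|Z_j|},$$
where $C_0$ depends only on $d,c,\varepsilon$.

Now fix $L$ with $L^{\varepsilon/2}\ge C_0$. By induction, the unconditional expectation satisfies $\mathbb Ee^{-|Z_j|}\le L^{-j(d-\varepsilon)}$. Since $|S-\mathbb E[S|\mathcal F_j]|\le2kL^{-j}$, the event $|S|\le L^{-j}$ forces $|Z_j|\le3L$. Its probability is thus at most $e^{3L}L^{-j(d-\varepsilon)}$. This holds for all $j\geq0$, which proves the proposition. ∎

**Corollary 4.3.** *Let $X$ be $c$-spread and $\varepsilon\in(0,1)$. There exist $\delta,C>0$, depending only on $d,c,\varepsilon$, such that:*

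1. *$\mathbb P(|X-X'|\le t)\le Ct^\delta$ for $0<t\le1$, where $X'$ is an independent copy of $X$;*
2. *for $T\ge1$ and every measure $\mathfrak m$ of mass at most $1$ on $\{|\eta|\le T\}$,*
$$\int|\widehat X|\,d\mathfrak m\le T^{-\delta}+CT^\varepsilon\,\mathfrak m^{\otimes2}\{|\eta-\eta'|\le1\}^{1/2}.$$

*Proof.* Take $\delta=\min\big(\frac{d-\varepsilon}k,\frac\varepsilon{2k+d}\big)$. The first point follows from $\mathbb P(|X-X'|\le t)^k\le\mathbb P(|S|\le kt)$.

For the second, $\widehat S=|\widehat X|^{2k}$, so (4.2) gives $\int_{|\eta|\le2T}|\widehat X|^{2k}\lesssim T^\varepsilon$. Take a maximal $\frac12$-separated subset of
$$E=\{|\eta|\le T:\ |\widehat X(\eta)|>T^{-\delta}\},$$
and let $N$ be its cardinality. The function $|\widehat X|$ is $1$-Lipschitz, so it exceeds $T^{-\delta}/2$ on $N$ disjoint balls of radius $T^{-\delta}/4$. Hence $NT^{-\delta(2k+d)}\lesssim T^\varepsilon$, and $N\lesssim T^{2\varepsilon}$.

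By maximality, $E$ splits into $N$ disjoint sets $E_i$ of diameter at most $1$. Then
$$\mathfrak m(E)^2\le N\sum_i\mathfrak m(E_i)^2\le N\,\mathfrak m^{\otimes2}\{|\eta-\eta'|\le1\}.\qquad∎$$

## 5. The non-concentration estimates

### 5.1. Non-concentration under (NL)

We return to the setting of Section 3. For $\mathbf b,\mathbf c\in\mathcal B$ that can precede the letter $s$, let
$$E_{\mathbf{bc}s}=\{x\in[s]:|\eta_{\mathbf b}(x)-\eta_{\mathbf c}(x)|\le1\},\qquad P=\sum_{\mathbf b,\mathbf c,s}\int_{E_{\mathbf{bc}s}}w_{\mathbf b}w_{\mathbf c}\,d\nu.$$

**Lemma 5.1.** *There is $\gamma_1\in(0,1)$, depending only on the system, such that $P^2\lesssim T^{-\gamma_1}$.*

*Proof.* Recall that $w_{\mathbf b}\simeq\nu[\mathbf bs]$ on $[s]$, and note that $\sum_{\mathbf b,\mathbf c,s}\nu[\mathbf bs]\nu[\mathbf cs]\le1$. By Cauchy–Schwarz and (2.1),
$$P^2\lesssim\sum_{\mathbf b,\mathbf c,s}\nu[\mathbf bs]\,\nu[\mathbf cs]\,\nu(E_{\mathbf{bc}s})^2\simeq\sum_{\mathbf b,\mathbf c,s}\nu^{\otimes2}\{(\mathbf bx,\mathbf cy):x,y\in E_{\mathbf{bc}s}\}.$$
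The sets on the right are disjoint. If $x,y\in E_{\mathbf{bc}s}$, then (3.1) shows that $\eta_{\mathbf b}/\eta_{\mathbf c}=1+O(\theta^n)$ at both points, and that
$$R_n(\mathbf bx,\mathbf cy)=\frac{\eta_{\mathbf b}(x)}{\eta_{\mathbf c}(x)}\cdot\frac{\eta_{\mathbf c}(y)}{\eta_{\mathbf b}(y)}\cdot\frac{\psi'(\mathbf by)}{\psi'(\mathbf bx)}\cdot\frac{\psi'(\mathbf cx)}{\psi'(\mathbf cy)}=1+O(\theta^{n/2}).$$
Apply (NL) with $\kappa=\theta^{1/3}$, and recall that $T=\lambda^{-3n}$. ∎

*Proof of Theorem 2.4.* For each $x$, apply Corollary 4.3(2) with $\varepsilon=\gamma_1/8$ to the vector $\pi/|Q(x)|$ on $Q(x)$. Use the measure giving mass $w_{\mathbf b}(x)$ to $\overline{\eta_{\mathbf b}(x)}$ for each $\mathbf b\in\mathcal B$, which is allowed by (3.1). Proposition 3.1, Jensen's inequality and Lemma 5.1 give
$$\Big|\int e^{i\xi\psi}\chi\,d\nu\Big|\lesssim\xi^{-\beta/2}+T^{-\delta}+T^{\gamma_1/8}P^{1/2}\lesssim\xi^{-\beta/2}+T^{-\delta}+T^{-\gamma_1/8}.$$
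Since $T\simeq\xi^{\beta/4}$, the theorem follows. ∎

### 5.2. A criterion for smooth systems

This subsection is only needed for Theorems 1.2 and 1.3. It adapts the tree lemma [Le24, Lemma 2.5.7] and an argument of [AGY06].

Suppose that $F'=e^\tau$, where $\tau$ and some function $\tau'$ are Lipschitz from $\Sigma$ to $\mathbb C$ and satisfy
$$\tau(y)-\tau(x)=\big(\tau'(x)+O(d(x,y))\big)(\pi y-\pi x)$$
whenever $x$ and $y$ share their first two letters. A *past* of $x$ is a left-infinite word $\omega$ that can precede $x$. Write $\omega_j$ for its last $j$ letters, and likewise $\mathbf b_j$ for finite words. Set
$$N_\omega(x)=\sum_{j\ge1}\tau'(\omega_jx)\,g'_{\omega_j}(x).$$
For a letter $s$ that can precede $x$, and a past $\omega$ of $sx$, we have
$$N_{\omega s}(x)=g_s'(x)\big(\tau'(sx)+N_\omega(sx)\big).\tag{5.1}$$

**Lemma 5.2.** *Assume (NF). If $N_\omega(x)$ depends on $\omega$ for at least one $x$, then (NL) holds.*

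*Proof.* *Step 1: two separated branches.* The diameter of $\{N_\omega(x)\}_\omega$ is continuous in $x$. By (5.1), its zero set is stable under $x\mapsto sx$. Backward orbits are dense, so this zero set is empty. Hence there is $c>0$ such that every $x$ has two pasts with $|N_\omega(x)-N_{\omega'}(x)|\ge c$.

For $x_0=y_0$, put $\Theta_{\mathbf b}(x,y)=\sum_{j=1}^{|\mathbf b|}\big(\tau(\mathbf b_jy)-\tau(\mathbf b_jx)\big)$. These sums are uniformly bounded, and $R_n(\mathbf bx,\mathbf cy)=e^{\Theta_{\mathbf b}(x,y)-\Theta_{\mathbf c}(x,y)}$. If $\mathbf b$ ends with $\omega_m$, Lemma 2.2 gives
$$\Theta_{\mathbf b}(x,y)=\big(N_\omega(x)+O(\theta^m+d(x,y))\big)(\pi y-\pi x).$$
So we can fix $m$ with the following property.

> $(*)$ If $d(x,y)\le\theta^m$, there are two words of length $m$ such that $|\Theta_{\mathbf b}(x,y)-\Theta_{\mathbf b'}(x,y)|\ge\frac c2|\pi x-\pi y|$ whenever $\mathbf b$ ends with the first and $\mathbf b'$ with the second.

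*Step 2: pruning the tree.* Fix $\kappa\in(0,1)$, and choose $c_1\in(0,\frac12)$ with $\lambda^{c_1}\ge\kappa^{1/4}$. Let $n$ be large. Fix $x,y$ with $x_0=y_0$ and $|\pi x-\pi y|\ge\kappa^{n/2}$, and a disc $B$ of radius $2\kappa^n$. Draw $\mathbf b$ of length $n$ with probability $w_{\mathbf b}(x)$, from right to left, $m$ letters at a time.

Suppose that the suffix $\mathbf a$ has been drawn, with $m\le|\mathbf a|\le c_1n$. Then
$$\Theta_{\mathbf b'\mathbf a}(x,y)=\Theta_{\mathbf a}(x,y)+\Theta_{\mathbf b'}(\mathbf ax,\mathbf ay),\qquad|\pi(\mathbf ax)-\pi(\mathbf ay)|\gtrsim\kappa^{3n/4}.$$
By $(*)$ applied to $(\mathbf ax,\mathbf ay)$, some choice of the next $m$ letters rules out $\Theta_{\mathbf b}(x,y)\in B$, however the word is completed. That choice has conditional probability at least $p=e^{-m\|\varphi\|_\infty}$. Thus $\Theta_{\mathbf b}(x,y)\in B$ has probability at most $(1-p)^{\lfloor c_1n/m\rfloor}$.

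*Step 3: conclusion.* Let $(\mathbf bx,\mathbf cy)$ have law $\nu^{\otimes2}$. By (2.1), $(x,y)$ has law $\nu^{\otimes2}$, and given $(x,y,\mathbf c)$ the word $\mathbf b$ has law $w_{\mathbf b}(x)$. By Corollary 4.3(1), the event $\{x_0=y_0,\ |\pi x-\pi y|<\kappa^{n/2}\}$ has exponentially small probability. Off this event, $|R_n-1|\le\kappa^n$ confines $\Theta_{\mathbf b}(x,y)$ to a bounded number of discs of radius $2\kappa^n$, determined by $(x,y,\mathbf c)$. Step 2 applies to each of them. ∎

## 6. Basic sets, Julia sets and circle maps

Below, $A$ may exceed the quantity bounded in Theorems 1.1 and 1.2 by a constant factor. For large $\xi$, this is absorbed by taking $\rho_1=\beta^2/100$.

### 6.1. Proof of Theorem 1.1

We use two standard facts.

- *Coding* [Bo75]. A Markov partition of small diameter gives an irreducible two-sided subshift and a Hölder coding $\Pi$ onto $\Omega$. We have $\mu=\Pi_*\hat\nu$, where $\hat\nu$ is shift-invariant and its one-sided marginal $\nu$ is as in Section 2. Writing points as (past, future), we have $[\Pi(\omega,x),\Pi(\omega',y)]=\Pi(\omega',x)$ when $x_0=y_0$.
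- *Holonomies* [PR02]. As $\dim E^u=1$, the local stable holonomies extend to $C^{1+\alpha'}$ diffeomorphisms between unstable arcs, for some $\alpha'>0$, with uniform bounds on them and their inverses. The derivative at $p$ of a holonomy sending $p$ to $p'$ has modulus $\exp\sum_{j\ge0}(\tau_f(f^jp)-\tau_f(f^jp'))$.

**The conformal system.** Choose a past $\omega^s$ for each letter $s$. For $x\in[s]$, let $\pi(x)\in\mathbb R$ be the arclength coordinate of $\Pi(\omega^s,x)$ on its local unstable curve. For any past $\omega$ of $s$, the holonomy provides a uniformly $C^{1+\alpha'}$ parametrization $H_\omega$ of an unstable arc, with $|H'_\omega|\simeq1$ and $H_\omega(\pi x)=\Pi(\omega,x)$.

For $x\in[ss']$, the diffeomorphism $H_{\omega^ss}^{-1}\circ f\circ H_{\omega^s}$ sends $\pi(x)$ to $\pi(\sigma x)$. Let $F'(x)$ be its derivative at $\pi(x)$. The mean value theorem gives (2.2).

If $\pi$ were constant on $[s]$, then $\Delta$ would vanish on all pairs of points of the corresponding rectangle, contradicting (QNL). So we have a conformal system with $\mathbb K=\mathbb R$, and (NF) holds.

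**Nonlinearity.** The function $U(\omega,x)=\ln|H'_\omega(\pi x)|$ is continuous, and the formula for the derivative of a holonomy gives
$$\ln|F'|=\tau_f\circ\Pi+U-U\circ\sigma.$$
The coboundary telescopes in the series for $\Delta$, so we may replace $\tau_f$ there by $\ln|F'|$. This function depends only on the future, so the terms with $j\ge0$ cancel. For $x_0=y_0$ we obtain
$$\Delta\big(\Pi(\omega,x),\Pi(\omega',y)\big)=-\ln|R_n(\omega_nx,\omega_n'y)|+O(\theta^n).$$
Under $\hat\nu^{\otimes2}$, the pair $(\omega_nx,\omega'_ny)$ has law $\nu^{\otimes2}$. By (QNL), the measure in (NL) is therefore $\lesssim(\kappa^n+\theta^n)^\gamma$.

**Conclusion.** Let $G=e^{i\xi\psi}\chi$. Invariance of $\hat\nu$, uniform continuity of $G\circ\Pi$ and (2.1) give
$$\int G\,d\mu=\lim_{m\to\infty}\sum_s\sum_{|\mathbf b|=m}\int_{[s]}w_{\mathbf b}(x)\,G\big(\Pi(\omega^{b_0}\mathbf b,x)\big)\,d\nu(x),$$
where $b_0$ is the first letter of $\mathbf b$.

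Consider one term, put $\omega=\omega^{b_0}\mathbf b$, and extend functions by zero off $[s]$. The amplitude $w_{\mathbf b}\cdot(\chi\circ H_\omega\circ\pi)$ has Lipschitz norm $\lesssim\nu[\mathbf bs]\,\|\chi\|_{C^\alpha}$. The function $\psi\circ H_\omega\circ\pi$ is an $O(\xi^{\rho_1})$-phase for it, with derivative $(\psi\circ H_\omega)'\circ\pi$. Apply Theorem 2.4 to each term and use $\sum\nu[\mathbf bs]=1$. ∎

### 6.2. Proof of Theorem 1.2

Replace $f$ by an iterate, and the potential by its Birkhoff sum, so that $|f'|\ge4$ near $J$. This does not change $\mu$.

Take a Markov partition $(P_s)$ of $J$ of small diameter $\epsilon_0$, with coding $\pi:\Sigma\to J$. Then $\mu=\pi_*\nu$ with $\nu$ as in Section 2, and $\pi[s]=P_s$ has nonempty interior in the perfect set $J$ [Ru89]. Let $D_s$ be the disc of radius $2\epsilon_0$ about a point $z_s\in P_s$. If $\mathbf b$ can precede $s$, the inverse branch $g_{\mathbf b}:D_s\to D_{b_0}$ is univalent, and its derivative at $\pi x$ is $g'_{\mathbf b}(x)$.

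With $F'=f'\circ\pi$, we get a conformal system over $\mathbb C$. It is smooth in the sense of Section 5.2: take for $\tau$ a branch of $\log f'$ on each $D_s$, and $\tau'=f''/f'$, both composed with $\pi$.

Eremenko and van Strien [ES11, Corollary 1 and the remark after it] show that if a nonempty relatively open subset of $J$ lies in a smooth curve, then $J$ lies in a circle. Consequently:
$$\text{no univalent function on }D_s\text{ maps }P_s\text{ into a line.}\tag{6.1}$$

**Non-flatness.** The univalent functions $G$ on $D_s$ with $G(z_s)=0$ and $|G'(z_s)|=1$ form a compact family, by Koebe's theorem. The variance of $\operatorname{Re}(G\circ\pi)$ under $\nu(\cdot\,|[s])$ is continuous in $G$, and it is positive by (6.1). So it is bounded below. Taking $G=e\,(g_{\mathbf b}-g_{\mathbf b}(z_s))/|g'_{\mathbf b}(z_s)|$ and using Lemma 2.2 gives (NF).

**Nonlinearity.** We check the hypothesis of Lemma 5.2 by a classical Poincaré function argument; compare [ES11, OW17]. Suppose that $N_\omega(x)$ never depends on $\omega$. By the chain rule, $N_\omega(x)=-\lim_j(g''_{\omega_j}/g'_{\omega_j})(\pi x)$.

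Fix a letter $s$, and call *loop* a word that starts with $s$ and can precede $s$. Fix a loop $\mathbf c$. The map $g_{\mathbf c}$ has a fixed point $z_0\in P_s$, with multiplier $1/\Lambda$, where $|\Lambda|>1$. Its Koenigs coordinate $\Phi=\lim_j\Lambda^j(g_{\mathbf c}^j-z_0)$ is univalent on $D_s$. The inverse of $\Phi$ extends to a meromorphic function on $\mathbb C$, namely $\Psi(z)=f^{j|\mathbf c|}(\Phi^{-1}(\Lambda^{-j}z))$ for $j$ large.

Let $\mathbf a$ be any loop. Comparing the pasts $\cdots\mathbf{cc}$ and $\cdots\mathbf{cca}$ gives
$$\Phi''/\Phi'=(\Phi\circ g_{\mathbf a})''/(\Phi\circ g_{\mathbf a})'$$
on $P_s$, and hence on $D_s$. So $\Phi\circ g_{\mathbf a}=\ell_{\mathbf a}\circ\Phi$ with $\ell_{\mathbf a}$ affine. By analytic continuation, $f^{|\mathbf a|}\circ\Psi\circ\ell_{\mathbf a}=\Psi$ on $\mathbb C$.

It follows that the nonempty closed set $E=\Psi^{-1}(J)$ is preserved by every $\ell_{\mathbf a}^{\pm1}$, including $\ell_{\mathbf c}^{-1}:z\mapsto\Lambda z$. The commutator of $\ell_{\mathbf a}$ with this dilation is the translation by $(1-\Lambda)\ell_{\mathbf a}(0)$. Thus the closed group $V=\{v:E+v=E\}$ satisfies $\Lambda V=V$ and contains every $(1-\Lambda)\Phi(g_{\mathbf a}z_0)$. The points $g_{\mathbf a}z_0$ are dense in $P_s$, so
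$$V\supset(1-\Lambda)\Phi(P_s).$$
By (6.1), $V$ contains a lattice. It then contains the image of this lattice under every $\Lambda^{-j}$, so $V=\mathbb C$ and $E=\mathbb C$. This is impossible, since $J$ has empty interior. Hence (NL) holds.

**Conclusion.** Multiply $\psi$ by a fixed smooth cutoff, compactly supported in $O$ and equal to $1$ near $J\cap\operatorname{supp}\chi$. Then $\psi\circ\pi$ is an $O(\xi^{\rho_1})$-phase for $\chi\circ\pi$, with derivative $\overline{\nabla\psi}\circ\pi$. Theorem 2.4 applies. ∎

### 6.3. Proof of Theorem 1.3

Put $p=h(0)$, a fixed point of $f$, and $I=[p,p+1]$. Let $g_0,g_1:I\to I$ be the inverse branches. Take the full shift on $\{0,1\}$ with the uniform Bernoulli measure, and set
$$\pi(x)=h\Big(\sum_{j\ge0}x_j2^{-j-1}\Big),\qquad F'=f'\circ\pi,\qquad\tau'=(f''/f')\circ\pi.$$
If the hypothesis of Lemma 5.2 holds, apply Theorem 2.4 with $\psi=\pm\pi$ and $\chi=1$.

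Otherwise $N_\omega=N\circ\pi$ for a continuous function $N$ on $I$. Let $\Phi:I\to[0,1]$ be the increasing $C^2$ diffeomorphism with $\Phi''/\Phi'=-N$. By (5.1), both maps $\Phi\circ g_i\circ\Phi^{-1}$ are affine. Their slopes are their multipliers at their fixed points, so both equal $1/f'(p)$. Their images tile $[0,1]$, so this slope is $1/2$, and $\Phi=h^{-1}$. One integration by parts gives
$$\int_0^1e^{i\xi h(t)}dt=\int_Ie^{i\xi t}\,\Phi'(t)\,dt=O(1/|\xi|).\qquad∎$$
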